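\documentclass[12pt]{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\renewcommand{\d}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\comp}[1]{\mathbin{\#_{#1}}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Pasting diagrams and satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is NP-complete to decide whether a four-dimensional directed cell complex is a pasting diagram, and NP-complete to decide whether a four-dimensional pasting diagram can be rewritten by one fixed rule. The second result settles the complexity of subdiagram matching, which Hadzihasanovic and Kessler showed to be polynomial up to dimension three and left open from dimension four onwards. Both results hold in every higher fixed dimension as well. The proof uses the networks generated by the chain complex of a diagram.
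\end{abstract}

\maketitle

\section{Introduction} \label{S1}

A pasting diagram is an arrangement of cells which can be composed in a higher category. Most descriptions of these diagrams guarantee composability by forbidding loops; see \cite{Jo}, \cite{Str}, \cite{S04}, and the comparisons in \cite{Fo} and~\cite{Ca}. Such conditions are sufficient but not necessary. The general notion is that of a molecule (see \cite{S93}, \cite{Ha}), which is defined by induction. In this paper we will show that molecules of dimension four or more have no characterisation which can be checked in polynomial time, unless $\mathrm{P}=\mathrm{NP}$.

To rewrite a pasting diagram, one has to find a copy of the left side of a rule which can be composed by itself before being composed with the rest of the diagram. This is the subdiagram matching problem of Hadzihasanovic and Kessler~\cite{HK}. They solve it in polynomial time in dimensions up to three, and in higher dimensions under acyclicity hypotheses. Their general algorithm searches through orderings of the cells and has a superpolynomial bound, and they leave open whether there is a polynomial algorithm in dimension four. We will show that the problem is NP-complete in every fixed dimension from four onwards, even for a fixed pattern with two top-dimensional cells and a fixed finite set of cell shapes.

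The method comes from Steiner's work on opetopes (\cite{S12}, Section~4). He shows that a cell in a loop-free chain complex generates acyclic networks, by adding up boundaries in a suitable order and observing that the partial sums remain positive. We use this argument in the opposite direction: without loop-freeness, a decomposition of a cell still gives positive partial sums, and these restrict the paths in a network. We then construct diagrams in which the four-dimensional cells alter a network so that its paths test the clauses of a Boolean formula. The use of paths to obstruct a match is already in~\cite{HK}, and examples in which four-dimensional cells interfere with one another can be found in \cite{S93}, \cite{Fo} and~\cite{HK}. Our three-dimensional diagrams are heaps of pieces in the sense of Viennot~\cite{Vi}, and their paths are like the time-respecting paths of~\cite{KKK}.

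Molecules and their chain complexes are described in Sections \ref{S2} and~\ref{S3}, where the results are stated (Theorems \ref{T2.5} and~\ref{T3.3}). Section~\ref{S4} gives the general restriction on networks. In Section~\ref{S5} we develop a way of building molecules on a rectangle, and in Section~\ref{S6} we use it to encode formulae. Section~\ref{S7} deals with membership in NP and with higher dimensions.

\section{A combinatorial description of pasting diagrams} \label{S2}

We begin with the definitions of \cite{Ha} and~\cite{HK}, expressed in terms of subsets.

\begin{definition} \label{D2.1}
An \emph{oriented graded poset} is a finite poset with a dimension for each element and a sign for each covering relation, such that minimal elements have dimension~$0$ and such that $\dim a=\dim b+1$ whenever $a$~covers~$b$. If $a$~covers~$b$, then $b$~is an \emph{input face} or an \emph{output face} of~$a$ according as the sign is $-$ or~$+$.
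\end{definition}

A subset is \emph{closed} if it is closed downwards, and $\cl a$ denotes the closure of an element~$a$. For a closed subset~$X$, let $\Delta_q^-X$ be the set of $q$-dimensional elements of~$X$ which are not output faces of elements of~$X$, and let $\Delta_q^+X$ be the set of those which are not input faces of elements of~$X$. The \emph{boundary} $d_q^\alpha X$ is the closure of $\Delta_q^\alpha X$ together with the maximal elements of~$X$ of dimension less than~$q$. We write $d_qX=d_q^-X\cup d_q^+X$, with $d_{-1}X=d_{-1}^\alpha X=\emptyset$, and we call~$X$ \emph{round} if
$$d_q^-X\cap d_q^+X=d_{q-1}X\quad\text{for $0\leq q<\dim X$}.$$

\begin{definition} \label{D2.2}
The \emph{molecules} are the oriented graded posets generated by the following rules, in which $Y$~and~$Z$ are closed subsets.

\textup{(1)} A single point is a molecule.

\textup{(2)} If $Y$~and~$Z$ are molecules with $Y\cap Z=d_p^+Y=d_p^-Z$, then $Y\cup Z$ is a molecule, denoted $Y\comp{p}Z$.

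\textup{(3)} Let $Y$~and~$Z$ be round $q$-dimensional molecules with $Y\cap Z=d_{q-1}Y$ and with $d_{q-1}^\alpha Y=d_{q-1}^\alpha Z$ for both signs~$\alpha$. If $a$~is a further element whose input and output faces are the $q$-dimensional elements of $Y$~and~$Z$ respectively, then $Y\cup Z\cup\{a\}$ is a molecule, denoted $Y\Rightarrow Z$.

The molecules in (1) and~(3) are called \emph{atoms}.
\end{definition}

\begin{definition} \label{D2.3}
The \emph{submolecule} relation~$\sqsubseteq$ is the smallest reflexive and transitive relation such that $Y\sqsubseteq Y\comp{p}Z$ and $Z\sqsubseteq Y\comp{p}Z$.
\end{definition}

A closed subset of a molecule may be a molecule without being a submolecule. The places where an $n$-dimensional molecule can be rewritten are its round $n$-dimensional submolecules.

We will use the following standard facts (\cite{Ha}, Chapters 3--5).

\begin{proposition} \label{P2.4}
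\textup{(1)} If $X$~is a molecule then $d_q^\alpha X$ is a molecule of dimension at most~$q$, equal to~$X$ when $q\geq\dim X$, and $d_p^\beta d_q^\alpha X=d_p^\beta X$ for $p<q$.

\textup{(2)} If $X=Y\comp{p}Z$, then $d_q^\alpha X=d_q^\alpha Y=d_q^\alpha Z$ for $q<p$, while $d_p^-X=d_p^-Y$ and $d_p^+X=d_p^+Z$, and $d_q^\alpha X=d_q^\alpha Y\comp{p}d_q^\alpha Z$ for $q>p$.

\textup{(3)} An atom $Y\Rightarrow Z$ of dimension $q+1$ is round, and its boundaries $d_q^-$~and~$d_q^+$ are $Y$~and~$Z$. The closure of any element of a molecule is an atom.

\textup{(4)} There is at most one isomorphism between two molecules, and the isomorphism classes form a strict $\omega$-category under the operations $d_q^\alpha$~and~$\comp{p}$.
\end{proposition}

In the decision problems below, a poset is given by its signed Hasse diagram. Our principal result is the following.

\begin{theorem} \label{T2.5}
For each $n\geq 4$ there is a round $n$-dimensional molecule~$V$, with two $n$-dimensional elements, such that the following problems are NP-complete.

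\textup{(1)} Given an $n$-dimensional molecule~$U$, decide whether it has a submolecule isomorphic to~$V$.

\textup{(2)} Given an $n$-dimensional oriented graded poset, decide whether it is a molecule.

Both problems remain NP-hard when the closures of all elements belong to a fixed finite list of atoms. The first remains NP-hard when, in addition, $U$~is supplied with an expression as a composite of atoms and has exactly one closed subset isomorphic to~$V$. It remains in NP when the $n$-dimensional pattern is part of the input.
\end{theorem}

In~\cite{HK} the elements of a diagram carry labels, which a match must preserve. If we label each element by the isomorphism class of its closure, then (1) becomes a case of their problem with finitely many labels.

To construct molecules we need a form of pasting along a submolecule. This is also treated in~\cite{Ha}, but the proof is short.

\begin{proposition} \label{P2.6}
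Let $M$ be a molecule of dimension at most~$n$, let $N\sqsubseteq M$, and let $X$ be a molecule with $d_n^-X=N=M\cap X$. Then $M\cup X$ is a molecule, $X\sqsubseteq M\cup X$, and
$$d_n^-(M\cup X)=M,\qquad d_n^+(M\cup X)=(M\setminus N)\cup d_n^+X.$$
For $q>n$ we have $d_q^\alpha(M\cup X)=M\cup d_q^\alpha X$.
\end{proposition}

\begin{proof}
The case $M=N$ is trivial. By induction and symmetry we may suppose that $M=M_1\comp{p}M_2$, where $N\sqsubseteq M_1$ and the result holds for~$M_1$. If $p\geq n$ then $M=M_1$. Otherwise
$$d_p^+(M_1\cup X)=d_p^+d_n^-(M_1\cup X)=d_p^+M_1,$$
so $M\cup X=(M_1\cup X)\comp{p}M_2$. The formulae now follow from Proposition~\ref{P2.4}(2). For $d_n^+$ one also needs $N\cap M_2\subset d_n^+X$; this holds because $N\cap M_2$ lies in $d_p^+(M_1\cup X)$, hence in $(M_1\setminus N)\cup d_n^+X$.
\end{proof}

\section{An algebraic description of pasting diagrams} \label{S3}

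We next pass to chain complexes, following \cite{S04} and~\cite{S12}. A \emph{free augmented directed complex}~$K$ is a nonnegatively graded chain complex of free abelian groups with a chosen basis and an augmentation~$\e$. For chains $c$~and~$c'$ we write $c\leq c'$ if $c'-c$ is a sum of basis elements, possibly empty. The positive and negative parts of $\d c$ are denoted $\d^+c$ and $\d^-c$.

The strict $\omega$-category $\nu K$ consists of the sequences
$$x=(\,x_0^-,x_0^+\mid x_1^-,x_1^+\mid\ldots\,)$$
of chains $x_q^\alpha\geq 0$ of dimension~$q$, almost all zero, with $\e x_0^\alpha=1$ and $\d x_{q+1}^\alpha=x_q^+-x_q^-$. The composite $x\comp{p}y$ is defined when $x$~and~$y$ agree below dimension~$p$ and $x_p^+=y_p^-$. It agrees with both below dimension~$p$, has the entries $x_p^-,y_p^+$ in dimension~$p$, and has the entries $x_q^\alpha+y_q^\alpha$ for $q>p$. For a $q$-dimensional basis element~$a$ we put
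$$\langle a\rangle=\bigl(\,(\d^-)^qa,(\d^+)^qa\mid\ldots\mid\d^-a,\d^+a\mid a,a\mid 0,0\mid\ldots\,\bigr).$$
The complex is \emph{unital} if all these sequences belong to $\nu K$; they are then the \emph{atoms} of $\nu K$.

\begin{definition} \label{D3.1}
A member~$y$ of $\nu K$ is a \emph{factor} of a member~$x$ if $x$~can be obtained from~$y$ by finitely many compositions, on either side, with members of $\nu K$.
\end{definition}

Let $U$ be an oriented graded poset in which the closure of each element is an atom. We give $K(U)$ the elements of~$U$ as basis; the boundary of an element is the sum of its output faces minus the sum of its input faces, and $\e a=1$ for $\dim a=0$. For a closed subset~$X$, let $[X]_q$ be the sum of its $q$-dimensional elements. If $X$~is a molecule, let $\langle X\rangle$ be the sequence with entries $[d_q^\alpha X]_q$; these are the sums of the sets $\Delta_q^\alpha X$. The next result is well known (compare \cite{Ha}, Chapter~11).

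\begin{proposition} \label{P3.2}
The complex $K(U)$ is a unital free augmented directed complex, and $\langle X\rangle\in\nu K(U)$ for each molecule~$X$ in~$U$. Moreover
$$\langle Y\comp{p}Z\rangle=\langle Y\rangle\comp{p}\langle Z\rangle,\qquad\langle\cl a\rangle=\langle a\rangle.$$
\end{proposition}

\begin{proof}
The formula for $\langle Y\comp{p}Z\rangle$ follows from Proposition~\ref{P2.4}(2), because $Y\cap Z$ has dimension at most~$p$. We claim that
$$\d[X]_q=[d_{q-1}^+X]_{q-1}-[d_{q-1}^-X]_{q-1}$$
for a molecule~$X$ of dimension at most~$q$, where $q>0$. This is immediate for atoms. It passes to $Y\comp{p}Z$ trivially if $p\geq q$, by cancellation if $p=q-1$, and by additivity if $p<q-1$. Applying it to the two halves of the boundary of an atom gives $\d\d=0$, and $\e\d=0$ because a one-dimensional atom has one face of each sign. Applying it to the boundaries of~$X$ gives $\langle X\rangle\in\nu K(U)$. Finally $\cl a$ is round, so the two entries of $\langle\cl a\rangle$ in any dimension below $\dim a$ have no common terms. Hence $\langle\cl a\rangle=\langle a\rangle$, and $K(U)$ is unital.
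\end{proof}

In a unital loop-free complex every member of $\nu K$ is generated by atoms (see~\cite{S04}). Without loop-freeness we obtain the following algebraic counterpart to Theorem~\ref{T2.5}.

\begin{theorem} \label{T3.3}
For each $n\geq 4$ it is NP-hard to decide, given a finitely generated $n$-dimensional unital free augmented directed complex~$K$ and a member~$x$ of $\nu K$, whether $x$~is a composite of atoms.
\end{theorem}

\section{Networks associated to factors} \label{S4}

Throughout this section $K$~is an arbitrary free augmented directed complex, $n\geq 2$, and $x$~is a member of $\nu K$ which vanishes above dimension~$n$. Its two entries in dimension~$n$ are then equal, and we denote them by~$x_n$. We first show that a factor of~$x$ gives rise to positive partial sums in two successive dimensions.

\begin{theorem} \label{T4.1}
If $y$~is a factor of~$x$, then $y$~vanishes above dimension~$n$, and there are an $n$-chain $c\geq 0$ and $(n-1)$-chains $b,b'\geq 0$ such that
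\begin{gather*}
c+y_n\leq x_n,\qquad x_{n-1}^-+\d c=b+y_{n-1}^-+b',\\
x_{n-2}^-+\d b\geq 0,\qquad x_{n-2}^-+\d(b+y_{n-1}^-)\geq 0.
\end{gather*}
\end{theorem}

\begin{proof}
We use induction on the number of compositions. If $x=y$ we take $c=0$ and $b=b'=0$; the last two chains are then $x_{n-2}^-$ and $x_{n-2}^+$.

Otherwise $x$~is $u\comp{p}z$ or $z\comp{p}u$, where $u$~is obtained from~$y$ by fewer compositions. If $p\geq n$ then $u$~and~$z$ vanish above dimension~$p$, so $u=z=x$. We may therefore assume that $p<n$. Then $u$~and~$z$ vanish above dimension~$n$ and $x_n=u_n+z_n$. Let $c,b,b'$ be the chains given by the inductive hypothesis for~$u$.

Suppose that $p=n-1$, so that $x_{n-2}^-=u_{n-2}^-$. If $x=u\comp{p}z$ then the same chains will serve. If $x=z\comp{p}u$ then $u_{n-1}^-=x_{n-1}^-+\d z_n$, and we replace $c$ by $c+z_n$.

Suppose that $p=n-2$, so that $x_{n-1}^-=u_{n-1}^-+z_{n-1}^-$. If $x=u\comp{p}z$ then $x_{n-2}^-=u_{n-2}^-$, and we replace $b'$ by $b'+z_{n-1}^-$. If $x=z\comp{p}u$ then $u_{n-2}^-=x_{n-2}^-+\d z_{n-1}^-$, and we replace $b$ by $b+z_{n-1}^-$.

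Suppose finally that $p<n-2$. Then $x_{n-1}^-=u_{n-1}^-+z_{n-1}^-$ and $x_{n-2}^-\geq u_{n-2}^-$, and we replace $b'$ by $b'+z_{n-1}^-$.
\end{proof}

To interpret this, let $a_1+\ldots+a_l$ be a sum of distinct $(n-1)$-dimensional basis elements. We say that it \emph{forms a network} if
$$x_{n-2}^-+\d^+a_1+\ldots+\d^+a_l\quad\text{and}\quad\d^-a_1+\ldots+\d^-a_l$$
are both sums of distinct basis elements. As in~\cite{S12}, the vertices of the network are the~$a_i$, and an $(n-2)$-dimensional basis element is an edge from $a_i$ to~$a_j$ if it is a term in both $\d^+a_i$ and $\d^-a_j$. We will not need the edges with fewer than two end-points.

\begin{theorem} \label{T4.2}
In the situation of Theorem~\ref{T4.1}, suppose that $x_{n-1}^-+\d c$ is a sum of distinct basis elements and forms a network. If a directed path begins and ends at terms of~$y_{n-1}^-$, then all its vertices are terms of~$y_{n-1}^-$.
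\end{theorem}

\begin{proof}
Let $t$ be $b$ or $b+y_{n-1}^-$, and let $t(a)$ be the coefficient of~$a$ in~$t$. An edge from $a$ to~$a'$ has coefficient $t(a)-t(a')$ in the nonnegative chain $x_{n-2}^-+\d t$. If a path ends at a term of~$t$, it follows that all its vertices are terms of~$t$. Every vertex of the given path is therefore a term of $b+y_{n-1}^-$. If one of them were a term of~$b$, then the first vertex would be a term of~$b$ as well as of~$y_{n-1}^-$, and its coefficient in $x_{n-1}^-+\d c$ would be at least~$2$.
\end{proof}

\section{Molecules associated to rectangles} \label{S5}

In this section we describe some molecules which can be manipulated as words. Equations between molecules will denote isomorphisms; these are unique by Proposition~\ref{P2.4}(4).

A \emph{rectangle} is a rectangular union of unit squares in the plane, regarded as the poset of its squares, edges and vertices. The edges point upwards or to the right. The input faces of a square are its bottom and right edges, and the output faces are its left and top edges. If a rectangle~$A$ is cut along a grid line into $A'$~and~$A''$, with $A'$ to the right of or below~$A''$, then $A$~is
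$$(\pi\comp{0}A')\comp{1}(A''\comp{0}\pi')\quad\text{or}\quad(A'\comp{0}\pi)\comp{1}(\pi'\comp{0}A'')$$
for suitable paths of edges $\pi$~and~$\pi'$. It follows that rectangles are round molecules and that subrectangles are submolecules. The perimeter of~$A$ is $d_1A$, and the other elements of~$A$ are called \emph{interior}. A \emph{domino} is a rectangle with two squares.

\begin{definition} \label{D5.1}
A \emph{block} on a rectangle~$A$ is a molecule~$X$ such that $d_2^-X$ and $d_2^+X$ are isomorphic to~$A$.
\end{definition}

By Proposition~\ref{P2.4}(1) and~(4), the two copies of~$A$ in a block agree on the perimeter. Any two blocks on~$A$ can be composed by~$\comp{2}$; we write $X\comp{2}Y$ as $XY$ and call it the \emph{product}. Products bind more tightly than~$\comp{3}$. The interchange law says that
\begin{equation} \label{E5.1}
(X\comp{3}X')(Y\comp{3}Y')=XY\comp{3}X'Y'
\end{equation}
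whenever the left side is defined, and a block of dimension at most~$3$ is an identity for~$\comp{3}$.

If $A$~is contained in a rectangle~$D$, then the \emph{extension} $D\cup X$ of a block~$X$ on~$A$ is obtained by identifying $d_2^-X$ with~$A$.

\begin{proposition} \label{P5.2}
\textup{(1)} The extension $D\cup X$ is a block on~$D$ with $X$ as a submolecule. Extension commutes with $d_3^\alpha$, with products and with~$\comp{3}$.

\textup{(2)} If $X$~and~$Y$ are blocks on subrectangles $A$~and~$B$ of~$D$ with no common square, then their extensions commute.
\end{proposition}

\begin{proof}
(1) By Proposition~\ref{P2.6}, $D\cup X$ is a molecule containing~$X$ as a submolecule, and $d_3^\alpha(D\cup X)=D\cup d_3^\alpha X$. Its boundary $d_2^-$ is~$D$, and its boundary $d_2^+$ is $(D\setminus A)\cup d_2^+X$, which is isomorphic to~$D$. Let $X'$ be another block on~$A$. For $p=2$ or $p=3$, the composite $(D\cup X)\comp{p}(D\cup X')$ is obtained from $D\cup X$ by attaching~$X'$ along $d_p^+X$, so it is $D\cup(X\comp{p}X')$.

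(2) The intersection $A\cap B$ lies in the perimeter of~$A$, so the copy of~$B$ in $d_2^+(D\cup X)$ is $B$~itself. The product of the extensions is therefore obtained from~$D$ by attaching $X$ along~$A$ and $Y$ along~$B$. This description is symmetric in $X$~and~$Y$.
\end{proof}

From now on we will extend blocks without comment when we multiply them.

\begin{definition} \label{D5.3}
The \emph{brick} on a rectangle~$A$ is the three-dimensional atom $A\Rightarrow A$, formed from two copies of~$A$ glued along the perimeter.
\end{definition}

We regard a product of bricks on subrectangles of~$D$ as a word, and we call its factors \emph{letters}. Each letter adds one three-dimensional element and a new copy of each interior element of its rectangle. In particular, if $a_1,\ldots,a_l$ are the letters containing a given square, taken in order, then the square has copies $e_0,\ldots,e_l$, where $e_0\in D$ and where $e_{j-1}$~and~$e_j$ are input and output faces of~$a_j$. They are faces of no other letters. This has the following consequences.

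\begin{proposition} \label{P5.4}
Let $S$ be a product of bricks, regarded as a block on~$D$.

\textup{(1)} If each interior element of~$D$ is interior to some letter, then $S$~is round.

\textup{(2)} The chain $[S]_3$ forms a network, relative to $x_2^-=[D]_2$. If a letter~$a$ precedes a letter~$a'$ and they have a square in common, then there is a directed path from $a$ to~$a'$.
\end{proposition}

\begin{proof}
In (1) the hypothesis gives $d_2^-S\cap d_2^+S=d_1D$, and the remaining conditions hold because $D$~is round. Part~(2) follows from the description of the copies of a square.
\end{proof}

If $X$~and~$Y$ are round three-dimensional blocks on the same rectangle, then $d_2X$ and $d_2Y$ both consist of two copies of that rectangle glued along the perimeter. We can therefore form the atom $X\Rightarrow Y$, which is a four-dimensional block.

\section{Molecules associated to formulae} \label{S6}

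We will now reduce satisfiability to the problems in Theorems \ref{T2.5} and~\ref{T3.3}, in the case $n=4$. Let $\phi$ be a formula in conjunctive normal form, with variables $\xi_1,\ldots,\xi_k$ and clauses numbered $1,\ldots,m$, where $k,m\geq 1$. Put $h=5m$, and let $D$ be the rectangle with squares $(i,j)$ for $0\leq i\leq k+1$ and $0\leq j\leq h$. We call $i$ the column and $j$ the row.

We begin with the pattern, which does not depend on~$\phi$. Let $w_1$, $w_2$, $w_3$ be the bricks on
$$\{(0,0),(1,0)\},\qquad\{(1,0)\},\qquad\{(1,0),(2,0)\}.$$
The products $w_1w_2$ and $w_2w_3$ are round blocks on dominoes, so we can define
$$v_1=(w_1w_2\Rightarrow w_1w_2),\quad v_2=(w_2w_3\Rightarrow w_2w_3),\quad V=v_1w_3\comp{3}w_1v_2.$$
Here $V$~is a block on the rectangle formed by the three squares involved. We use the same names for atoms and for their greatest elements, with primes for later copies. The faces of $v_1$~and~$v_2$ are then given by
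$$\d v_1=w_1'+w_2'-w_1-w_2,\qquad\d v_2=w_2''+w_3'-w_2'-w_3,$$
and $V=\cl v_1\cup\cl v_2$. Both $d_3^-V$ and $d_3^+V$ are copies of the round block $w_1w_2w_3$. The elements of $d_3^-V\setminus d_2V$ are $w_1$, $w_2$, $w_3$ and the two intermediate copies of $(1,0)$, and each of them is replaced by $v_1$ or by~$v_2$. Therefore $V$~is round, and $V\setminus d_3V=\{v_1,v_2,w_2'\}$.

Next we construct a block for each variable. Fix~$i$ with $1\leq i\leq k$. For $1\leq j<h$, let $u_j$ be the brick on $\{(i,j),(i,j+1)\}$. A \emph{state} is a function
$$\sigma\colon\{2,\ldots,h-1\}\to\{\up,\dn\}.$$
Let $X_i(\sigma)$ be the product of $u_1,\ldots,u_{h-1}$, each used once, in an order such that $u_{j-1}$ precedes~$u_j$ exactly when $\sigma(j)=\up$. There is such an order because every orientation of a path is acyclic, and the product is independent of the order chosen by Proposition~\ref{P5.2}(2). It is a block on the rectangle formed by $(i,1),\ldots,(i,h)$.

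Contracting an edge of a path gives a path, so for any given~$j$ we can choose the order to make $u_{j-1}$~and~$u_j$ consecutive. If $\sigma'$ agrees with~$\sigma$ except possibly at~$j$, we therefore have
$$X_i(\sigma)=PTQ,\qquad X_i(\sigma')=PT'Q,$$
where each of $T$~and~$T'$ is $u_{j-1}u_j$ or $u_ju_{j-1}$. By Proposition~\ref{P5.4}(1), $T$~and~$T'$ are round blocks on a rectangle with three squares. We call $P(T\Rightarrow T')Q$ a \emph{move} at row~$j$ from $\sigma$ to~$\sigma'$. It has a single four-dimensional element, even when $\sigma=\sigma'$.

The rows $5r-3$ for $1\leq r\leq m$ will be called \emph{switches}. At every other row~$j$, all our states will take the value~$\dn$ if $5$~divides~$j$ and the value~$\up$ otherwise. We say that clause~$r$ is \emph{open} in column~$i$ if
$$\sigma(5r-3)=\begin{cases}\up&\text{for $i$ odd},\\ \dn&\text{for $i$ even},\end{cases}$$
and that it is \emph{closed} otherwise. Let $\sigma_i^0$ be the state in which the closed clauses are those containing $\neg\xi_i$, let $\sigma_i^1$ be the state in which they are those containing~$\xi_i$, and let $\sigma_i^*$ be the state in which every clause is open. We pass from $\sigma_i^0$ to~$\sigma_i^*$ by moves at the rows $2,3,\ldots,h-1$, and then from $\sigma_i^*$ to~$\sigma_i^1$ by moves at the rows $h-1,h-2,\ldots,2$. Let $Z_i$ be the $\comp{3}$-composite of these $2(h-2)$ moves. It has two properties which we will need.

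(A) Each of the states visited has its closed clauses among those of~$\sigma_i^0$ or among those of~$\sigma_i^1$.

(B) The four-dimensional element of each move after the first has an input face which is an output face for the preceding move. This face belongs to no other four-dimensional element.

It remains to connect the columns. Let $L$ be the product, in order, of the bricks on the dominoes joining consecutive squares in the list
$$(0,0),(0,1),\ldots,(0,h),$$
and let $R$ be the corresponding product for the list
$$(k+1,h),(k+1,h-1),\ldots,(k+1,0),(k,0),\ldots,(2,0).$$
For $0\leq i\leq k$, let $H_i$ be the product of the $m$ bricks on the dominoes $\{(i,j),(i+1,j)\}$, where $j=5r-4$ for even~$i$ and $j=5r-2$ for odd~$i$, with $1\leq r\leq m$. For blocks $X_1,\ldots,X_k$ on the columns we write
$$F(X_1,\ldots,X_k)=LH_0X_1H_1X_2\ldots X_kH_kR.$$
None of these factors involves the square $(1,0)$, so they all commute with~$w_2$.

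\begin{definition} \label{D6.1}
A \emph{route} in a product of bricks is a subsequence of its letters such that the first contains $(0,0)$, the last contains $(2,0)$, and consecutive terms have a square in common.
\end{definition}

\begin{proposition} \label{P6.2}
Let $M=F\bigl(X_1(\sigma_1),\ldots,X_k(\sigma_k)\bigr)$. Then $M$~has a route if and only if some clause is open in every column.
\end{proposition}

\begin{proof}
If clause~$r$ is open in every column, we follow~$L$ as far as row $5r-4$. We then take the letter for clause~$r$ in each~$H_i$, and the two letters containing the switch $5r-3$ in each intervening column; these two letters occur in the required order because the clause is open. We finish by following~$R$.

Conversely, consider a route. Two factors in the list
$$L,\ H_0,\ X_1(\sigma_1),\ H_1,\ \ldots,\ H_k,\ R$$
have a common square only if they are adjacent, and distinct letters in~$H_i$ have no common square. The route therefore contains exactly one letter from each~$H_i$, belonging to clause~$r_i$ say. In column~$i$ it must pass from the row of its letter in~$H_{i-1}$ to the row of its letter in~$H_i$, and these rows differ by at least~$2$. It does so through distinct letters~$u_j$ whose indices change by~$1$ at each step, hence monotonically. At all rows strictly between the two, $\sigma_i$~must therefore be~$\up$ if the passage is upwards and $\dn$~if it is downwards.

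If $r_{i-1}\neq r_i$ and $r$~is the smaller of the two, then the intervening rows include $5r-1$ and $5r$, where $\sigma_i$~takes opposite values. This is impossible, so all the~$r_i$ have a common value~$r$. The passage is upwards for odd~$i$ and downwards for even~$i$, so clause~$r$ is open in every column.
\end{proof}

Now put $F=F(Z_1,\ldots,Z_k)$ and $F^-=d_3^-F$, and define the molecule
$$U=v_1F^-w_3\comp{3}w_1Fv_2.$$
The composite is defined because $w_1w_2F^-w_3=w_1F^-w_2w_3$.

The closures of $v_1$~and~$v_2$ in~$U$ can meet only in~$w_2'$ and in copies of the square $(1,0)$, its edges and its vertices. The factors of~$F$ create no new copies of these, so the closures meet in~$U$ just as they do in~$V$. We can therefore identify~$V$ with the closed subset $\cl v_1\cup\cl v_2$ of~$U$. There is no other closed subset isomorphic to~$V$, because $v_1$~and~$v_2$ are the only four-dimensional elements with a face which is a brick on a single square.

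Let $U'$ be obtained from~$U$ by deleting $v_1$, $v_2$ and~$w_2'$, and adding an element~$v$ with input faces $w_1,w_2,w_3$ and output faces $w_1',w_2'',w_3'$. Since $w_2'$ is a face of $v_1$~and~$v_2$ only, this is an oriented graded poset. We have $\cl v=(d_3^-V\Rightarrow d_3^+V)$, so the closure of every element of~$U'$ is an atom. Let $x=\langle U\rangle$, and let $x'$ be obtained from~$x$ by replacing $v_1+v_2$ with~$v$ in dimension~$4$. Since $\d v=\d v_1+\d v_2$ and $w_2'$ does not occur in~$x$, we have $x'\in\nu K(U')$.

The molecule~$U$ has many decompositions. Split each~$Z_i$ after some number of moves, possibly none or all, and let $\sigma_i$ be the state reached. By~\eqref{E5.1} this gives $F=F'\comp{3}F''$, with
$$d_3^+F'=d_3^-F''=M=F\bigl(X_1(\sigma_1),\ldots,X_k(\sigma_k)\bigr).$$

\begin{proposition} \label{P6.3}
For any such splitting,
$$U=w_1w_2F'w_3\comp{3}v_1Mw_3\comp{3}w_1Mv_2\comp{3}w_1w_2F''w_3.$$
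If $M$~has no route, then there are products of bricks $P$~and~$Q$ such that
$$v_1Mw_3\comp{3}w_1Mv_2=PVQ.$$
\end{proposition}

\begin{proof}
Since $w_2$~commutes with $F'$~and~$F''$, the interchange law gives
$$w_1Fv_2=w_1w_2F'w_3\comp{3}w_1Mv_2\comp{3}w_1w_2F''w_3.$$
It also gives
$$v_1F^-w_3\comp{3}w_1w_2F'w_3=v_1F'w_3=w_1w_2F'w_3\comp{3}v_1Mw_3.$$
These two equations prove the first statement.

Suppose that $M$~has no route. Call a letter \emph{reachable} if it is the last term of a subsequence which starts with a letter containing $(0,0)$ and in which consecutive terms have a common square. Let $Q$ be the subword of reachable letters and let $P$ be the subword of the remaining letters. A letter of~$P$ has no square in common with an earlier letter of~$Q$, so $M=PQ$. No letter of~$P$ contains $(0,0)$, no letter of~$Q$ contains $(2,0)$, and no letter of either contains $(1,0)$. Hence $P$~commutes with $v_1$~and~$w_1$, while $Q$~commutes with $v_2$~and~$w_3$, and
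$$v_1Mw_3\comp{3}w_1Mv_2=Pv_1w_3Q\comp{3}Pw_1v_2Q=PVQ.\qedhere$$
\end{proof}

We can now compare the logical, combinatorial and algebraic conditions.

\begin{theorem} \label{T6.4}
The following are equivalent.

\textup{(1)} The formula~$\phi$ is satisfiable.

\textup{(2)} The subset~$V$ is a submolecule of~$U$.

\textup{(3)} The oriented graded poset~$U'$ is a molecule.

\textup{(4)} The member~$x'$ of $\nu K(U')$ is a composite of atoms.

\textup{(5)} The member $\langle V\rangle$ of $\nu K(U)$ is a factor of~$x$.
\end{theorem}

\begin{proof}
Suppose that (1) holds, and choose a satisfying assignment. Split~$Z_i$ at the beginning if $\xi_i$~is false and at the end if $\xi_i$~is true. Every clause is then closed in some column, so $M$~has no route by Proposition~\ref{P6.2}. Proposition~\ref{P6.3} gives
$$U=w_1w_2F'w_3\comp{3}PVQ\comp{3}w_1w_2F''w_3,$$
which proves~(2). The atom $d_3^-V\Rightarrow d_3^+V$ is a block with the same three-dimensional boundaries as~$V$, so it can be substituted for~$V$ in this expression. The result is~$U'$, which proves~(3).

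Proposition~\ref{P3.2} shows that (2) implies~(5).

Suppose that (3) holds. We have $\Delta_q^\alpha U'=\Delta_q^\alpha U$ for $q\leq 3$. This is clear except when $q=2$, and in that case it holds because the input face of~$w_2'$ is also an input face of~$w_2''$, while its output face is also an output face of~$w_2$. Hence $x'=\langle U'\rangle$. A molecule is a composite of atoms, so (4) follows from Proposition~\ref{P3.2}.

Suppose that (4) holds. Since $v$~occurs in~$x'$, one of the atoms used must be~$\langle v\rangle$, so $\langle v\rangle$ is a factor of~$x'$. There is a chain map $K(U')\to K(U)$ which sends $v$ to $v_1+v_2$ and fixes the other basis elements. It preserves augmentations and nonnegative chains, so it induces a map $\nu K(U')\to\nu K(U)$ which preserves composites. This map sends $x'$ to~$x$ and $\langle v\rangle$ to~$\langle V\rangle$, which proves~(5).

Finally, suppose that (5) holds. We apply Theorem~\ref{T4.1} with $n=4$ and $y=\langle V\rangle$, so that
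$$y_4=v_1+v_2,\qquad y_3^-=w_1+w_2+w_3.$$
Since $c+y_4\leq x_4$, the chain~$c$ is a sum of distinct four-dimensional elements from the blocks~$Z_i$. Let $z$~and~$z'$ be consecutive such elements in one block. The face given by~(B) does not occur in~$x_3^-$, so its coefficient in the nonnegative chain $x_3^-+\d c$ is the coefficient of~$z$ in~$c$ minus that of~$z'$. Hence $c$~consists of an initial segment of the moves in each~$Z_i$.

Split the blocks~$Z_i$ after these segments. The first factor in Proposition~\ref{P6.3} then has $c$ as the sum of its four-dimensional elements, and its boundary $d_3^+$ is the product of bricks $S=w_1w_2Mw_3$. By Proposition~\ref{P3.2},
$$x_3^-+\d c=[S]_3,\qquad x_2^-=[D]_2.$$
By Proposition~\ref{P5.4}(2), $[S]_3$ forms a network, and a route in~$M$ would give a directed path from $w_1$ to~$w_3$ through a letter of~$M$. Theorem~\ref{T4.2} excludes such a path, so $M$~has no route.

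By Proposition~\ref{P6.2}, every clause is closed in at least one of the states~$\sigma_i$. By~(A), we can give each~$\xi_i$ a truth value which satisfies all the clauses closed in~$\sigma_i$. This assignment satisfies~$\phi$, which proves~(1).
\end{proof}

The poset~$D$ has $O(km)$ elements. There are $O(km)$ bricks and moves, each adding boundedly many elements, so $U$~and~$U'$ also have $O(km)$ elements. They can be constructed in polynomial time, together with $x'$ and an expression for~$U$ as a composite of atoms. The only atoms which occur are the point, the edge, the square, three bricks, four atoms $T\Rightarrow T'$, and the atoms $v_1$, $v_2$,~$v$. Satisfiability is NP-hard~\cite{Co}, so Theorem~\ref{T6.4} gives all the hardness assertions in Theorems \ref{T2.5} and~\ref{T3.3} for $n=4$.

\begin{table}
$$\begin{array}{|c|cccccccc|c|}
\hline
\text{moves made}&2&3&4&5&6&7&8&9&\text{open clauses}\\
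\hline
0,\ldots,5&\up&\up&\up&\dn&\up&\dn&\up&\up&1\\
6,\ldots,15&\up&\up&\up&\dn&\up&\up&\up&\up&1,2\\
16&\dn&\up&\up&\dn&\up&\up&\up&\up&2\\
\hline
\end{array}$$
\caption{The states for the formula $\xi_1\wedge\neg\xi_1$}
\end{table}

\begin{example} \label{E6.5}
Take the formula with the two clauses $\xi_1$ and $\neg\xi_1$. Here $k=1$ and $h=10$, the switches are the rows $2$~and~$7$, and $Z_1$~consists of sixteen moves. The states are shown in Table~1. At least one clause is open at every stage, so there is always a path from $w_1$ to~$w_3$ which leaves the pattern. Thus $v_1$~and~$v_2$ can be applied one after the other, but they cannot be composed to form a single factor. The poset~$U'$ has seventeen four-dimensional elements; all its cells are atoms and both its three-dimensional boundaries are molecules, but it is not a molecule.
\end{example}

\section{Certificates and suspensions} \label{S7}

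We will now complete the proofs of Theorems \ref{T2.5} and~\ref{T3.3}, beginning with membership in NP. The difficulty is that the two factors of a composite overlap, so that an element may be repeated many times in a decomposition.

Call a splitting $X=Y\comp{p}Z$ \emph{proper} if neither $Y$ nor~$Z$ is equal to~$X$. In that case both have dimension greater than~$p$: if $\dim Y\leq p$, for instance, then $Y=d_p^+Y\subset Z$. A \emph{decomposition tree} for a molecule is a binary tree of proper splittings whose leaves are atoms. Every molecule has one, obtained from its construction by discarding the improper splittings.

\begin{proposition} \label{P7.1}
If a molecule has $N$ elements and dimension at most~$n$, then each of its decomposition trees has at most $(N+1)^n$ leaves.
\end{proposition}

\begin{proof}
Let $s_p$ be the number of splittings of the form $Y\comp{p}Z$, and let
$$t_p=1+s_p+\ldots+s_{n-1},$$
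so that $t_n=1$ and $t_0$~is the number of leaves. Carry out the splittings one at a time. Each $\comp{p}$-splitting increases the number of pieces of dimension greater than~$p$ by~$1$, and no splitting decreases it, so there are at least~$s_p$ leaves of dimension greater than~$p$. Each of them contains an element of dimension $p+1$. Elements of this dimension are duplicated only by $\comp{q}$-splittings with $q>p$, so the leaves contain at most $Nt_{p+1}$ of them, counted with multiplicity. Hence $s_p\leq Nt_{p+1}$ and $t_p\leq(N+1)t_{p+1}$, from which the result follows.
\end{proof}

To certify that an $n$-dimensional oriented graded poset is a molecule, we give a decomposition tree for it, and we give decomposition trees for $d_q^-\cl a$ and $d_q^+\cl a$ whenever $a$~is an element of dimension $q+1>0$. For fixed~$n$ the certificate has polynomial size by Proposition~\ref{P7.1}. One checks in polynomial time that each leaf is the closure of an element, that each splitting satisfies the equations of Definition~\ref{D2.2}(2), and that the two boundaries of each $\cl a$ are round and satisfy the equations of Definition~\ref{D2.2}(3). If the checks succeed, then every $\cl a$ is an atom by induction on dimension, and the whole poset is a molecule. Conversely, every molecule has such a certificate by Proposition~\ref{P2.4}.

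Now let $X\sqsubseteq U$ with $\dim X=\dim U$. There is a chain of splittings leading from $U$ down to~$X$, and we may discard those in which the factor containing~$X$ is the whole composite. The remaining ones are proper, because the factor containing~$X$ has full dimension and so cannot be a proper boundary of the composite. Therefore $X$~is a node in some decomposition tree for~$U$. Conversely, every node is a submolecule. A match is thus certified by a decomposition tree together with an isomorphism from the pattern to one of its nodes. This proves the assertions about membership in NP.

It remains to prove hardness for $n>4$. The \emph{suspension} $\Sigma X$ of an oriented graded poset is obtained by raising all dimensions by~$1$ and adding two points, which become the input and output faces of each former point. Suspension preserves molecules, atoms and roundness, and
$$\Sigma(Y\comp{p}Z)=\Sigma Y\comp{p+1}\Sigma Z$$
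(see \cite{Ha}, Chapter~7). We suspend $V$, $U$ and~$U'$ a total of $n-4$ times. In Theorem~\ref{T6.4}, condition~(1) still implies (2) and~(3), by suspending the decompositions. The implications from (2) and~(4) to~(5), and from (3) to~(4), are proved as before. The proof that (5) implies~(1) uses only the top three dimensions of the chain complex, which are merely shifted, and Theorems \ref{T4.1} and~\ref{T4.2} hold for every~$n$. The copy of the pattern is still unique and the list of atoms is still finite. Theorems \ref{T2.5} and~\ref{T3.3} therefore hold for all $n\geq 4$.

The bound in Proposition~\ref{P7.1} is exponential in the dimension. When the dimension is part of the input, the two problems of Theorem~\ref{T2.5} are still NP-hard, but we have not determined whether they belong to NP.

\begin{thebibliography}{99}

\bibitem{Ca}
A.~Campbell, Parity complexes redux, arXiv:2605.09427 (2026).

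\bibitem{Co}
S.~A.~Cook, The complexity of theorem-proving procedures, in {\it Proceedings of the Third Annual ACM Symposium on Theory of Computing}, 151--158, ACM, New York, 1971.

\bibitem{Fo}
S.~Forest, Unifying notions of pasting diagrams, High. Struct. {\bf 6} (2022), no.~1, 1--79.

\bibitem{Ha}
A.~Hadzihasanovic, {\it Combinatorics of higher-categorical diagrams}, arXiv:2404.07273 (2024).

\bibitem{HK}
A.~Hadzihasanovic\ and\ D.~Kessler, Higher-dimensional subdiagram matching, in {\it 38th Annual ACM/IEEE Symposium on Logic in Computer Science}, IEEE, 2023.

\bibitem{Jo}
M.~Johnson, The combinatorics of $n$-categorical pasting, J. Pure Appl. Algebra {\bf 62} (1989), no.~3, 211--225.

\bibitem{KKK}
D.~Kempe, J.~Kleinberg\ and\ A.~Kumar, Connectivity and inference problems for temporal networks, J. Comput. System Sci. {\bf 64} (2002), no.~4, 820--842.

\bibitem{S93}
R.~Steiner, The algebra of directed complexes, Appl. Categ. Structures {\bf 1} (1993), no.~3, 247--284.

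\bibitem{S04}
R.~Steiner, Omega-categories and chain complexes, Homology Homotopy Appl. {\bf 6} (2004), no.~1, 175--200.

\bibitem{S12}
R.~Steiner, Opetopes and chain complexes, Theory Appl. Categ. {\bf 26} (2012), 501--519.

\bibitem{Str}
R.~Street, Parity complexes, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. {\bf 32} (1991), no.~4, 315--343.

\bibitem{Vi}
G.~X.~Viennot, Heaps of pieces. I. Basic definitions and combinatorial lemmas, in {\it Combinatoire \'enum\'erative}, 321--350, Lecture Notes in Math., 1234, Springer, Berlin, 1986.

\end{thebibliography}
\end{document}
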